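\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qand}{\quad\text{and}\quad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
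\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title[Row and column contractivity]{Row and column contractivity for non-commutative Hardy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dritschel, Jury and McCullough recently proved that a contractive representation of a logmodular algebra extends to a positive map on the ambient $\rC^*$-algebra. In the absence of commutativity, their work leaves open whether the extension satisfies the Schwarz inequalities or, equivalently, whether the representation is contractive on rows and columns. We answer this question affirmatively for weak-$*$ continuous representations of arbitrary finite subdiagonal algebras. No assumption is made on the diagonal or on the Hilbert space. The proof continues the operator modulus of the representation analytically, by means of a Wiener--Hopf factorization of accretive operators, and reads off the desired inequality from two atoms of a Herglotz measure. For representations that are not weak-$*$ continuous, we obtain the same conclusion after a correction of the column that is small in the $L^2$-norm. This yields a factorization theorem for analytic columns. We do not decide whether contractive representations are completely contractive.
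\end{abstract}

\maketitle

\section{Introduction}

The dilation theorem of Sz.-Nagy implies that a contractive representation of the disc algebra is completely contractive. In other words, an inequality for individual functions forces the corresponding inequality for matrices of functions of every size. This phenomenon is exceptional, and it already fails for the tridisc algebra \cite{paulsen2002}. A long-standing problem is to determine whether it persists for algebras sharing the factorization properties of analytic functions of one variable.

The relevant class is that of logmodular algebras. A unital closed subalgebra $\A$ of a $\rC^*$-algebra $\B$ is \emph{logmodular} if the elements $a^*a$, with $a$ invertible in $\A$, are dense among the positive invertible elements of $\B$ \cite{BL2003}. For such algebras, rows and columns play a distinguished role. When $\B$ is commutative, Foia\c{s} and Suciu \cite{FS1968} proved that a representation $\rho$ is completely contractive as soon as it is contractive on rows and columns of length two. Without commutativity, Paulsen and Raghupathi \cite[Theorem 4.6]{PR2011} showed that the same hypothesis produces a positive extension $\phi$ of $\rho$ to $\B$ such that
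\begin{equation}\label{Eq:Schwarz}
\rho(a)^*\rho(a)\leq \phi(a^*a) \qand \rho(a)\rho(a)^*\leq\phi(aa^*), \quad a\in\A.
\end{equation}
Conversely, the existence of such an extension plainly forces $\rho$ to be contractive on all rows and columns. It is then natural to ask whether the hypothesis in these theorems is automatic: \emph{is a contractive representation necessarily contractive on rows and columns?}

Very recently, Dritschel, Jury and McCullough \cite[Theorem 1.1]{DJM2026} proved that contractivity alone guarantees the existence of a positive extension. This settles the matter for commutative $\B$, where positive maps are completely positive. For non-commutative $\B$, positivity does not imply \eqref{Eq:Schwarz}, and these inequalities are explicitly left open in \cite[Remark 7.2]{DJM2026}.

The purpose of this paper is to answer the question for weak-$*$ continuous representations of Arveson's non-commutative Hardy algebras \cite{arveson1967}. Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Let $\A\subset\M$ be a weak-$*$ closed unital subalgebra, and let $E$ be the trace preserving conditional expectation onto the diagonal $\D=\A\cap\A^*$. The algebra $\A$ is a \emph{finite subdiagonal algebra} if $E$ is multiplicative on $\A$ and $\A+\A^*$ is weak-$*$ dense in $\M$. Such algebras are logmodular. Examples include $H^\infty(\bD)$, the algebras of upper triangular matrices, the algebras generated by positive cones in the von Neumann algebras of ordered groups, and the analytic algebras of trace preserving flows \cite{LM1978}.

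For some algebras of this kind, dilation theorems are available; see \cite{mlak1966} for ordered groups and \cite{PPW1988} for nest algebras. These results exploit a totally ordered family of unitaries or projections in the algebra. The axioms of a subdiagonal algebra provide no such family. In particular, $\M$ may be a factor of type $\mathrm{II}_1$ while $\D$ consists only of the scalars. Our argument uses nothing beyond the general theory of subdiagonal algebras, which we review in Section \ref{S:prelim}.

In Section \ref{S:modulus}, we reinterpret the question in terms of the \emph{operator modulus} $a^*a\mapsto\rho(a)^*\rho(a)$ used in \cite{DJM2026}. Contractivity of $\rho$ makes this map monotone, whereas contractivity on columns amounts to its concavity. Our strategy for passing from the first property to the second is to extend the map holomorphically to operators with positive real part. The factorization theorem that makes this possible is established in Section \ref{S:WH}.

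The factors that we obtain there are unbounded, so a representation cannot be applied to them directly. We overcome this difficulty in Section \ref{S:rowcol}. Together with the extension argument of Section \ref{S:Schwarz}, this leads to our first main result (Theorems \ref{T:rowcol} and \ref{T:Schwarz}).

\begin{theoremx}\label{T:mainA}
Let $\A\subset\M$ be a finite subdiagonal algebra and let $\rho:\A\to B(\fH)$ be a unital, contractive, weak-$*$ continuous homomorphism. Then, $\rho$ is contractive on rows and on columns of every length. Furthermore, $\rho$ extends to a normal positive map $\phi:\M\to B(\fH)$ such that
\[
\phi(b)^*\phi(b)\leq\phi(b^*b),\quad b\in\M.
\]
\end{theoremx}

Weak-$*$ continuity only enters at the end of the argument, and most of the proof applies to all contractive representations simultaneously. In Section \ref{S:fact}, we use this uniformity to derive our second main result (Theorem \ref{T:fact}), whose statement does not involve representations at all. Factorizations of this type were considered for uniform algebras in \cite[Section 5]{PR2011} and \cite[Remark 7.4]{DJM2026}.

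\begin{theoremx}\label{T:mainB}
Let $\A$ be a finite subdiagonal algebra, let $X$ be a column with entries in $\A$ such that $\|X\|<1$, and let $\eps>0$. Then, there is a contraction $c\in\A$ with $\|I-c\|_2<\eps$ such that
\[
Xc=C_0D_1C_1\cdots D_mC_m,
\]
where the $C_j$ are scalar matrices, the $D_j$ are diagonal matrices with entries in $\A$, and each factor has norm less than $1$.
\end{theoremx}

We emphasize the limits of these results. We do not prove that contractive representations are completely contractive, and we do not treat general logmodular algebras.

\section{Preliminaries}\label{S:prelim}

For the remainder of the paper, $\A\subset\M$ is a finite subdiagonal algebra, with $\tau$, $\D$ and $E$ as in the introduction. Given a set $\mathcal{S}$ of operators, we write $\mathcal{S}^*$ for the set of their adjoints. Note that $\A^*$ is also a finite subdiagonal algebra of $\M$.

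\subsection{Non-commutative Hardy spaces}\label{SS:Hardy}

For $1\leq p<\infty$, we let $L^p$ denote the non-commutative Lebesgue space associated with $(\M,\tau)$; see \cite{PX2003} for background. All of these spaces are contained in the $*$-algebra $\widetilde\M$ of closed densely defined operators affiliated with $\M$, and algebraic manipulations are performed there. Since $\M$ is finite, an element of $\widetilde\M$ with a one-sided inverse is invertible. Likewise, if $x^*x\geq I$, then $x$ is invertible and $x^{-1}$ is a contraction in $\M$.

Put $\A_0=\A\cap\ker E$. We denote by $H^p$ and $H^p_0$ the closures of $\A$ and $\A_0$ in $L^p$, and we set $H^\infty=\A$. The expectation $E$ extends contractively to each $L^p$. We let $P$ be the orthogonal projection of $L^2$ onto $H^2$. The following summarizes the structure theory that we need.

\begin{theorem}\label{T:structure}
The following statements hold.
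\begin{enumerate}[{\rm (i)}]
\item We have $L^2=H^2\oplus(H^2_0)^*$ and $H^2\cap\M=\A$.
\item Every positive invertible element of $\M$ can be written as $a^*a$, where $a$ is an invertible element of the algebra $\A$.
\item For $2\leq p<\infty$, the projection $P$ restricts to a bounded operator on $L^p$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite{exel1988}, the algebra $\A$ is maximal subdiagonal. Statements (i) and (ii) can then be found in \cite{arveson1967}, while (iii) is proved in \cite{MW1998} and \cite{randri1998}. See also \cite[Section 8]{PX2003}.
\end{proof}

We record some standard consequences.

\begin{lemma}\label{L:Hp}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item Let $x\in H^p$ and $y\in H^q$, and assume that $1/r=1/p+1/q\leq1$. Then, $xy\in H^r$ and $E(xy)=E(x)E(y)$.
\item If both $x$ and $x^*$ belong to $H^1$, then $x=E(x)$.
\item Let $2\leq p<\infty$ and $x\in L^p$. Then, $Px\in H^p$ and $x-Px\in(H^p_0)^*$.
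\item The norm of $P$ on $L^p$ tends to $1$ as $p$ decreases to $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) This follows from H\"older's inequality by approximation.

(ii) Put $y=x-E(x)$. By (i), we have $\tau(ya)=\tau(y^*a)=0$ for every $a\in\A$. Thus, $y$ annihilates $\A+\A^*$, and so $y=0$.

(iii) By the Hahn--Banach theorem, the space $\A+\A_0^*=\A+\A^*$ is dense in $L^p$. Since $P(a+b^*)=a$ for $a\in\A$ and $b\in\A_0$, the claim follows from part (iii) of Theorem \ref{T:structure}.

(iv) The projection $P$ has norm $1$ on $L^2$ and is bounded on $L^4$, so we may apply the Riesz--Thorin theorem for non-commutative Lebesgue spaces \cite[Section 2]{PX2003}.
\end{proof}

\subsection{Representations}\label{SS:rep}

By a \emph{representation} of $\A$, we mean a unital homomorphism $\rho:\A\to B(\fH)$, where $\fH$ is a Hilbert space. If $X$ is a rectangular matrix with entries in $\A$, then $\rho(X)$ is obtained by applying $\rho$ entrywise. We say that $\rho$ is \emph{column contractive} if
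\[
\sum_{j=1}^n\rho(x_j)^*\rho(x_j)\leq I
\]
whenever $x_1,\ldots,x_n\in\A$ satisfy $\sum_{j=1}^nx_j^*x_j\leq I$. It is \emph{row contractive} if the representation of $\A^*$ given by
\[
\rho^\dagger(a^*)=\rho(a)^*,\quad a\in\A
\]
is column contractive.

A contractive representation sends each unitary in $\D$ to a contraction with contractive inverse, that is, to a unitary operator. Therefore, its restriction to $\D$ is a $*$-representation.

\section{The operator modulus}\label{S:modulus}

In this section, we recast column contractivity as a concavity statement, and we explain how function theory on the disc can be used to verify it.

\subsection{Monotonicity and concavity}

Let $\cP\subset\M$ denote the cone of positive invertible elements. The next lemma is essentially contained in \cite[Section 3]{DJM2026}. We include the short proof.

\begin{lemma}\label{L:modulus}
Let $\rho:\A\to B(\fH)$ be a contractive representation. Then, there is a unique map $Q_\rho:\cP\to B(\fH)$ such that
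\[
Q_\rho(a^*a)=\rho(a)^*\rho(a)
\]
for every invertible element $a$ of $\A$. This map is order preserving and positively homogeneous, and $Q_\rho(I)=I$. Moreover, if $x\in\A$ and $w\in\cP$ satisfy $x^*x\leq w$, then
\[
\rho(x)^*\rho(x)\leq Q_\rho(w).
\]
\end{lemma}
\begin{proof}
By Theorem \ref{T:structure}, each $w\in\cP$ has the form $a^*a$ with $a$ invertible in $\A$. If $x\in\A$ satisfies $x^*x\leq w$, then $xa^{-1}$ is a contraction in $\A$. Since $\rho(x)=\rho(xa^{-1})\rho(a)$, we find
\[
\rho(x)^*\rho(x)\leq\rho(a)^*\rho(a).
\]
Taking $x$ to be invertible, we see that $Q_\rho$ is well defined and order preserving. The remaining assertions are now clear.
\end{proof}

Following \cite{DJM2026}, we call $Q_\rho$ the \emph{operator modulus} of $\rho$.

\begin{proposition}\label{P:concave}
Let $\rho:\A\to B(\fH)$ be a contractive representation. Then, the following statements are equivalent.
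\begin{enumerate}[{\rm (i)}]
\item The representation $\rho$ is column contractive.
\item We have $Q_\rho(u)+Q_\rho(v)\leq Q_\rho(u+v)$ for all $u,v\in\cP$.
\item The map $Q_\rho$ is concave.
\end{enumerate}
\end{proposition}
\begin{proof}
The equivalence of (ii) and (iii) is a consequence of homogeneity.

(i) $\Rightarrow$ (ii): Write $u=x^*x$, $v=y^*y$ and $u+v=a^*a$, with $x,y,a$ invertible in $\A$. It suffices to apply (i) to the isometric column with entries $xa^{-1}$ and $ya^{-1}$.

(ii) $\Rightarrow$ (i): Assume that $\sum_{j=1}^nx_j^*x_j\leq I$. For $\delta>0$, Lemma \ref{L:modulus} gives
\[
\sum_{j=1}^n\rho(x_j)^*\rho(x_j)\leq\sum_{j=1}^nQ_\rho(x_j^*x_j+\delta I)\leq Q_\rho\Big(\sum_{j=1}^nx_j^*x_j+n\delta I\Big)\leq(1+n\delta)I.
\]
Letting $\delta$ tend to $0$ finishes the proof.
\end{proof}

\subsection{Positive harmonic functions}

To motivate what follows, we compute the operator modulus when a dilation is known to exist.

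\begin{example}\label{E:Schur}
Let $\pi:\M\to B(\fK)$ be a unital $*$-representation and let $\fN\subset\fL\subset\fK$ be closed subspaces that are invariant for $\pi(\A)$. Let $\rho$ be the compression of $\pi|_\A$ to $\fH=\fL\ominus\fN$. If $a$ is invertible in $\A$, then $\pi(a)\fN=\fN$, so that
\[
\ip{Q_\rho(w)\xi,\xi}=\inf_{\nu\in\fN}\ip{\pi(w)(\xi+\nu),\xi+\nu},\quad w\in\cP,\ \xi\in\fH.
\]
Thus, $Q_\rho(w)$ is the Schur complement, relative to $\fN$, of the compression of $\pi(w)$ to $\fL$. This Schur complement makes sense whenever $\re w\in\cP$. It depends holomorphically on $w$, and it has positive real part.
\qed
\end{example}

We will construct a holomorphic extension of this kind without assuming that a dilation exists. Concavity will then be extracted from the following elementary fact. The mechanism is akin to the one by which the integral representation in Loewner's theorem shows that an operator monotone function on the half-line is concave.

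\begin{lemma}\label{L:atoms}
Let $h$ be a non-negative harmonic function on the open unit disc $\bD$. Let $A,B\geq0$ be numbers such that
\[
h(r)\geq\frac{1+r}{1-r}A\qand h(-r)\geq\frac{1+r}{1-r}B
\]
for $0\leq r<1$. Then, $h(0)\geq A+B$.
\end{lemma}
\begin{proof}
By Herglotz's theorem, $h$ is the Poisson integral of a positive measure $\mu$ on the unit circle $\bT$, and $\mu(\bT)=h(0)$. The dominated convergence theorem yields
\[
A\leq\lim_{r\to1^-}\frac{1-r}{1+r}h(r)=\lim_{r\to1^-}\int_\bT\frac{(1-r)^2}{|\zeta-r|^2}\,d\mu(\zeta)=\mu(\{1\}).
\]
Similarly, $B\leq\mu(\{-1\})$, whence $A+B\leq\mu(\bT)$.
\end{proof}

\section{Wiener--Hopf factorization of accretive operators}\label{S:WH}

Consider the open convex set
\[
\Omega=\{w\in\M:\re w\in\cP\}.
\]
It consists of invertible elements and is closed under taking adjoints and inverses. The goal of this section is to extend part (ii) of Theorem \ref{T:structure} from $\cP$ to $\Omega$. Obtaining such a factorization by inverting a Toeplitz operator is a classical device (see for instance \cite{DS1969}). What matters for us is that the factors depend holomorphically on the symbol, and that their ratio has a bounded analytic Cayley transform.

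We start with the latter point. The next lemma is a variant of a fact used by Randrianantoanina \cite{randri1998} in the case of a bounded real part.

\begin{lemma}\label{L:Cayley}
Let $1<q<\infty$ and let $F\in H^q$ satisfy $F+F^*\geq0$. Then, there is a contraction $s\in\A$ such that $F-I=s(F+I)$.
\end{lemma}
\begin{proof}
We have $(F+I)^*(F+I)\geq I$, so $F+I$ has an inverse $r\in\M$. Choose $2\leq p<\infty$ with $1/q+2/p\leq1$, and put $y=r-Pr$. By Lemma \ref{L:Hp}, we know that $Pr\in H^p$ and $y^*\in H^p_0$. Moreover,
\[
(F+I)y=I-(F+I)Pr\in H^t,
\]
where $1/t=1/q+1/p$. Since $E(y^*)=0$, part (i) of the same lemma gives
\[
0=\re\tau(y^*(F+I)y)=\|y\|_2^2+\tfrac12\tau(y^*(F+F^*)y)\geq\|y\|_2^2.
\]
Hence $y=0$, and $r\in H^2\cap\M=\A$. The element $s=I-2r\in\A$ satisfies $F-I=s(F+I)$. It is a contraction because
\[
(F+I)^*(F+I)-(F-I)^*(F-I)=2(F+F^*)\geq0. \qedhere
\]
\end{proof}

The following is our main technical tool.

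\begin{theorem}\label{T:WH}
There are maps $\alpha,\beta:\Omega\to H^2$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item We have $w=\beta(w)^*\alpha(w)$ for every $w\in\Omega$.
\item The maps $w\mapsto\alpha(w)$ and $w\mapsto\beta(w)^*$ are holomorphic from $\Omega$ into $L^2$.
\item For every $w\in\Omega$, there is a contraction $s\in\A$ such that
\[
\alpha(w)-\beta(w)=s(\alpha(w)+\beta(w)).
\]
\item If $a$ is invertible in $\A$, then $\alpha(a^*a)=E(a)^{-1}a$ and $\beta(a^*a)=E(a)^*a$.
\end{enumerate}
\end{theorem}
\begin{proof}
For $v\in\M$, define a bounded operator $S_v$ on $H^2$ by
\[
S_vx=P(xv),\quad x\in H^2.
\]
It commutes with left multiplication by elements of $\D$. If $\re v\geq\delta I$ for some $\delta>0$, then
\[
\re\ip{S_vx,x}=\tau(x(\re v)x^*)\geq\delta\|x\|_2^2,\quad x\in H^2.
\]
In this case, $S_v$ is invertible and the real part of $S_v^{-1}$ is positive and invertible. For $w\in\Omega$, we may therefore define
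\[
x_w=(S_{w^{-1}})^{-1}I\in H^2\qand d_w=E(x_w).
\]
For $e\in\D$, we have $(S_{w^{-1}})^{-1}e=ex_w$. Thus, the compression of $(S_{w^{-1}})^{-1}$ to $L^2(\D)$ is right multiplication by $d_w$. It follows that $d_w$ is bounded and that $\re d_w\in\cP$, so $d_w$ is an invertible element of $\D$. It also follows that $w\mapsto d_w$ is holomorphic for the operator norm. We put
\[
\alpha(w)=d_w^{-1}x_w\qand\beta(w)=x_{w^*}.
\]
Since $w\mapsto x_w$ is holomorphic, property (b) is satisfied.

Next, let $w=a^*a$ with $a$ invertible in $\A$. We have
\[
E(a)^*aw^{-1}=(a^{-1}E(a))^*\in I+\A_0^*.
\]
Hence $x_w=E(a)^*a$ and $d_w=E(a)^*E(a)$, which proves (d).

For the rest of the proof, fix $w\in\Omega$ and write
\[
v=w^{-1},\quad x=x_w,\quad y=x_{w^*},\quad d=d_w,\quad \alpha=\alpha(w),\quad\beta=\beta(w).
\]
We claim that $x,y\in H^p$ for some $p>2$. Indeed, since $v\in\Omega$, there is $t>0$ such that $\|I-tv\|<1$. By parts (iii) and (iv) of Lemma \ref{L:Hp}, we can find $p>2$ such that $S_{I-tv}$ and $S_{I-tv^*}$ restrict to operators of norm less than $1$ on $H^p$. The series
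\[
x=t\sum_{n=0}^\infty(S_{I-tv})^nI\qand y=t\sum_{n=0}^\infty(S_{I-tv^*})^nI
\]
then converge in $H^p$, as claimed.

We have $P(xv)=P(yv^*)=I$. By Lemma \ref{L:Hp}, there are $g,h\in I+H^p_0$ such that $xv=g^*$ and $yv^*=h^*$. Consequently,
\[
xh=xvy^*=(yg)^*.
\]
This element and its adjoint both lie in $H^1$, so it coincides with its expectation, which is $E(x)E(h)=d$. We have thus shown that
\[
\alpha h=I,\quad\beta g(d^*)^{-1}=I\qand\alpha v\beta^*=I.
\]
The first two equalities imply that $\alpha$ and $\beta$ are invertible in $\widetilde\M$, with inverses in $H^p$. The third one then gives $w=\beta^*\alpha$, which is (a).

Finally, let $F=\alpha\beta^{-1}\in H^{p/2}$. By (a), we have $F=(\beta^{-1})^*w\beta^{-1}$, and so $F+F^*\geq0$. As $p/2>1$, Lemma \ref{L:Cayley} provides a contraction $s\in\A$ with $F-I=s(F+I)$. Multiplying on the right by $\beta$, we obtain (c).
\end{proof}

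In contrast with the positive case, the factors need not belong to $\A$, even in the classical setting.

\begin{example}\label{E:unbounded}
Let $\A=H^\infty(\bD)\subset L^\infty(\bT)$. Let $\psi$ be $\pi/4$ times the characteristic function of a half-circle, and let $\widetilde\psi$ denote its harmonic conjugate. Then, $w=e^{i\psi}$ lies in $\Omega$. The function $x=\exp(i(\psi+i\widetilde\psi)/2)$ belongs to $H^2$, and so does the complex conjugate of $xw^{-1}$. Thus, $S_{w^{-1}}x$ is a non-zero constant, and $\alpha(w)$ is a non-zero multiple of $x$. Now, $\widetilde\psi$ has logarithmic singularities of opposite signs at the endpoints of the half-circle, so $|x|=e^{-\widetilde\psi/2}$ is unbounded.
\qed
\end{example}

\section{Row and column contractivity}\label{S:rowcol}

In this section, we apply a contractive representation to the factorization from Theorem \ref{T:WH}. In view of Example \ref{E:unbounded}, this requires some preparation.

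\subsection{Bounded corrections}

We adapt the familiar technique of truncating an analytic function by multiplying it by an outer function.

\begin{lemma}\label{L:outer}
Let $h\in L^1$ satisfy $h\geq I$. Then, there is a contraction $c\in\A$ such that
\[
c^*hc\leq I\qand\|I-c\|_2^2\leq2-2\tau(h)^{-1/2}.
\]
\end{lemma}
\begin{proof}
For $n\geq1$, let $h_n=\min(h,n)\in\cP$ and write $h_n=a_n^*a_n$ with $a_n$ invertible in $\A$. The element $E(a_n)$ is invertible in $\D$. After multiplying $a_n$ on the left by a unitary in $\D$, we may assume that $E(a_n)$ is positive. Put $c_n=a_n^{-1}$, so that $E(c_n)=E(a_n)^{-1}$. Two applications of the Cauchy--Schwarz inequality give
\[
1\leq\tau(E(a_n))\tau(E(a_n)^{-1})=\tau(a_n)\tau(c_n)\leq\tau(h)^{1/2}\tau(c_n).
\]
Furthermore, $\|h_m^{1/2}c_n\|\leq1$ whenever $m\leq n$. In particular, each $c_n$ is a contraction.

Let $c\in\A$ be a weak-$*$ cluster point of $(c_n)$. Then, $\|c\|\leq1$ and $\tau(c)\geq\tau(h)^{-1/2}$, which implies the estimate for $\|I-c\|_2$. We also have $c^*h_mc\leq I$ for every $m$. Since $(h_m)$ converges to $h$ in $L^1$, we conclude that $c^*hc\leq I$.
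\end{proof}

A single correction suffices for all the values of a holomorphic function.

\begin{lemma}\label{L:correction}
Let $g_1,\ldots,g_m:\bD\to H^2$ be holomorphic functions and let $\eps>0$. Then, there is a contraction $c\in\A$ with $\|I-c\|_2<\eps$ such that each function $z\mapsto g_k(z)c$ takes values in $\A$ and is holomorphic for the operator norm.
\end{lemma}
\begin{proof}
Expand
\[
g_k(z)=\sum_{n=0}^\infty\lambda_{k,n}z^nx_{k,n},\quad z\in\bD,
\]
where $x_{k,n}\in H^2$ is a unit vector, $\lambda_{k,n}\geq0$ and $\limsup_n\lambda_{k,n}^{1/n}\leq1$. For $\delta>0$, define
\[
h=I+\delta^2\sum_{k=1}^m\sum_{n=0}^\infty\frac{x_{k,n}^*x_{k,n}}{(n+1)^2}\in L^1,
\]
and let $c$ be given by Lemma \ref{L:outer}. If $\delta$ is small enough, then $\|I-c\|_2<\eps$. The inequality $c^*hc\leq I$ shows that $x_{k,n}c$ is bounded, with
\[
\|x_{k,n}c\|\leq(n+1)/\delta.
\]
Thus, $x_{k,n}c\in H^2\cap\M=\A$, and the power series for $g_k(z)c$ converges in the operator norm throughout $\bD$.
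\end{proof}

\subsection{Superadditivity of the operator modulus}

We now come to the key step. Notice that the element $c$ below does not depend on the representation, and that no continuity is assumed.

\begin{proposition}\label{P:key}
Let $u_1,v_1,\ldots,u_m,v_m\in\cP$ and let $\eps>0$. Then, there is a contraction $c\in\A$ with $\|I-c\|_2<\eps$ such that
\[
\rho(c)^*\big(Q_\rho(u_k+v_k)-Q_\rho(u_k)-Q_\rho(v_k)\big)\rho(c)\geq0
\]
for every $1\leq k\leq m$ and every contractive representation $\rho$ of $\A$.
\end{proposition}
\begin{proof}
For $1\leq k\leq m$, define a holomorphic function $w_k:\bD\to\Omega$ by
\[
w_k(z)=\frac{1+z}{1-z}u_k+\frac{1-z}{1+z}v_k.
\]
Let $\alpha$ and $\beta$ be the maps from Theorem \ref{T:WH}. By property (b) therein, the functions
\[
z\mapsto\alpha(w_k(z))\qand z\mapsto\beta(w_k(\overline z))
\]
are holomorphic from $\bD$ into $H^2$. Let $c$ be obtained by applying Lemma \ref{L:correction} to these $2m$ functions.

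Fix $k$, a contractive representation $\rho:\A\to B(\fH)$ and a vector $\xi\in\fH$. For $z\in\bD$, put
\[
x(z)=\alpha(w_k(z))c\qand y(z)=\beta(w_k(z))c.
\]
Then, $x:\bD\to\A$ is holomorphic while $y:\bD\to\A$ is anti-holomorphic. Consequently, the function
\[
f(z)=\ip{\rho(x(z))\xi,\rho(y(z))\xi},\quad z\in\bD
\]
is holomorphic.

We claim that $\re f\geq0$. Given $z\in\bD$, property (c) of Theorem \ref{T:WH} supplies a contraction $s\in\A$ with
\[
x(z)-y(z)=s(x(z)+y(z)).
\]
Because $\rho(s)$ is a contraction, we infer that
\[
4\re f(z)=\|\rho(x(z)+y(z))\xi\|^2-\|\rho(x(z)-y(z))\xi\|^2\geq0,
\]
as claimed.

Next, we identify $f$ on the real diameter. Put $\eta=\rho(c)\xi$ and let $-1<r<1$. We have $w_k(r)\in\cP$, so that $w_k(r)=a^*a$ for some $a$ invertible in $\A$. Using property (d) of Theorem \ref{T:WH} and the fact that $\rho$ is a $*$-representation on $\D$, we obtain
\begin{align*}
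f(r)&=\ip{\rho(E(a))^{-1}\rho(a)\eta,\rho(E(a))^*\rho(a)\eta}\\
&=\|\rho(a)\eta\|^2=\ip{Q_\rho(w_k(r))\eta,\eta}.
\end{align*}
Since $Q_\rho$ is order preserving and homogeneous, it follows that
\[
f(r)\geq\frac{1+r}{1-r}\ip{Q_\rho(u_k)\eta,\eta}\qand f(-r)\geq\frac{1+r}{1-r}\ip{Q_\rho(v_k)\eta,\eta}
\]
for $0\leq r<1$. An application of Lemma \ref{L:atoms} to $\re f$ now yields
\[
\ip{Q_\rho(u_k+v_k)\eta,\eta}=f(0)\geq\ip{Q_\rho(u_k)\eta,\eta}+\ip{Q_\rho(v_k)\eta,\eta}.
\]
This is the desired inequality, seeing as $\eta=\rho(c)\xi$ and $\xi$ was arbitrary.
\end{proof}

In terms of columns, the previous result takes the following form.

\begin{corollary}\label{C:corrected}
Let $x_1,\ldots,x_n\in\A$ satisfy $\|\sum_{j=1}^nx_j^*x_j\|<1$ and let $\eps>0$. Then, there is a contraction $c\in\A$ with $\|I-c\|_2<\eps$ such that
\[
\sum_{j=1}^n\rho(x_jc)^*\rho(x_jc)\leq\rho(c)^*\rho(c)
\]
for every contractive representation $\rho$ of $\A$.
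\end{corollary}
\begin{proof}
If $n=1$, we may take $c=I$, so assume that $n\geq2$. Choose $\delta>0$ such that the elements $v_j=x_j^*x_j+\delta I$ satisfy $\sum_{j=1}^nv_j\leq I$. Let $c$ be obtained from Proposition \ref{P:key} for the pairs
\[
(v_1+\cdots+v_{j-1},v_j),\quad2\leq j\leq n.
\]
Let $\rho$ be a contractive representation and let $\eta$ be a vector in the range of $\rho(c)$. Adding the resulting inequalities and invoking Lemma \ref{L:modulus}, we find
\[
\sum_{j=1}^n\|\rho(x_j)\eta\|^2\leq\sum_{j=1}^n\ip{Q_\rho(v_j)\eta,\eta}\leq\ip{Q_\rho(v_1+\cdots+v_n)\eta,\eta}\leq\|\eta\|^2. \qedhere
\]
\end{proof}

\subsection{Weak-$*$ continuous representations}

For weak-$*$ continuous representations, the correction can be removed by passing to a limit. This gives the main result of this section.

\begin{theorem}\label{T:rowcol}
Let $\rho:\A\to B(\fH)$ be a weak-$*$ continuous contractive representation. Then, $\rho$ is row contractive and column contractive.
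\end{theorem}
\begin{proof}
Let $x_1,\ldots,x_n\in\A$ satisfy $\|\sum_{j=1}^nx_j^*x_j\|<1$. For each $k\geq1$, let $c_k$ be given by Corollary \ref{C:corrected} with $\eps=1/k$. The sequence $(c_k)$ is bounded and converges to $I$ in $L^2$, so it converges to $I$ in the weak-$*$ topology. Therefore, the contractions $\rho(c_k)$ converge to $I$ in the weak operator topology, and hence in the strong operator topology. For $\xi\in\fH$, we conclude that
\[
\sum_{j=1}^n\|\rho(x_j)\xi\|^2=\lim_{k\to\infty}\sum_{j=1}^n\|\rho(x_jc_k)\xi\|^2\leq\|\xi\|^2.
\]
By scaling, $\rho$ is column contractive. Applying this conclusion to the representation $\rho^\dagger$ of the finite subdiagonal algebra $\A^*$, we see that $\rho$ is row contractive as well.
\end{proof}

We obtain some information about larger matrices as a consequence.

\begin{corollary}\label{C:matrices}
Let $\rho:\A\to B(\fH)$ be a weak-$*$ continuous contractive representation. Let $X$ be a matrix with entries in $\A$ that has at most $n$ rows or at most $n$ columns. Then, $\|\rho(X)\|\leq\sqrt n\,\|X\|$. If $\rho$ is contractive on $\bM_n(\A)$, then $\|\rho(X)\|\leq\|X\|$.
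\end{corollary}
\begin{proof}
By symmetry, and after adding zero columns, we may assume that $X$ has exactly $n$ columns $X_1,\ldots,X_n$. By Theorem \ref{T:rowcol},
\[
\|\rho(X)\|^2\leq\sum_{j=1}^n\|\rho(X_j)\|^2\leq n\|X\|^2.
\]
For the second statement, note that $\bM_n(\A)$ is a finite subdiagonal algebra of $\bM_n(\M)$. After adding zero rows, we can view $X$ as a column with entries in $\bM_n(\A)$, so Theorem \ref{T:rowcol} applies once again.
\end{proof}

The density of $\A+\A^*$ cannot be omitted from the assumptions of Theorem \ref{T:rowcol}.

\begin{example}\label{E:transpose}
Let $\B\subset\bM_3$ be the span of $I$ and the matrix units $e_{21},e_{31}$. Then, $\B$ is a commutative algebra with $\B\cap\B^*=\bC I$, and the normalized trace is multiplicative on $\B$. By commutativity, transposition is an isometric representation of $\B$. It sends the row $(e_{21},e_{31})$, which has norm $1$, to the row $(e_{12},e_{13})$, which has norm $\sqrt2$.
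\qed
\end{example}

\section{The Schwarz inequality}\label{S:Schwarz}

In this section, we complete the proof of Theorem \ref{T:mainA}. The existence of an extension satisfying \eqref{Eq:Schwarz} could be deduced from Theorem \ref{T:rowcol} and \cite[Theorem 4.6]{PR2011}. We give a direct argument, and we show in addition that the Schwarz inequality holds on all of $\M$.

The first step is a special case of the non-commutative Gleason--Whitney theorem \cite{BL2007},\cite{ueda2009}, which follows quickly from Lemma \ref{L:outer}.

\begin{lemma}\label{L:GW}
Let $\omega$ be a positive linear functional on $\M$ whose restriction to $\A$ is weak-$*$ continuous. Then, $\omega$ is normal.
\end{lemma}
\begin{proof}
We may assume that $\omega$ is a state. Let $(p_n)$ be a sequence of projections with $\tau(p_n)\to0$. Choose positive numbers $t_n\to\infty$ such that $t_n\tau(p_n)\to0$, and apply Lemma \ref{L:outer} to $I+t_np_n$. We obtain contractions $c_n\in\A$ with $\|p_nc_n\|\to0$ and $\|I-c_n\|_2\to0$. By assumption, $\omega(c_n)\to1$. On the other hand, the Cauchy--Schwarz inequality gives
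\[
|\omega(c_n)|\leq\omega(I-p_n)^{1/2}+\|p_nc_n\|.
\]
Therefore, $\omega(p_n)\to0$. Since $\tau$ is faithful and normal, this implies that $\omega$ is completely additive on projections, and hence normal.
\end{proof}

\begin{theorem}\label{T:Schwarz}
Let $\rho:\A\to B(\fH)$ be a weak-$*$ continuous contractive representation. Then, there is a normal positive map $\phi:\M\to B(\fH)$ extending $\rho$ such that
\[
\phi(b)^*\phi(b)\leq\phi(b^*b),\quad b\in\M.
\]
\end{theorem}
\begin{proof}
Fix $\xi\in\fH$ and put $q(w)=\ip{Q_\rho(w)\xi,\xi}$ for $w\in\cP$. By Theorem \ref{T:rowcol} and Proposition \ref{P:concave}, the function $q$ is concave. The Hahn--Banach theorem thus provides a real linear functional $\omega_\xi$ on the self-adjoint part of $\M$ such that
\[
q(w)\leq q(I)+\omega_\xi(w-I),\quad w\in\cP.
\]
Taking $w=tI$ for $t>0$, we find $\omega_\xi(I)=q(I)=\|\xi\|^2$, whence
\begin{equation}\label{Eq:support}
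0\leq\ip{Q_\rho(w)\xi,\xi}\leq\omega_\xi(w),\quad w\in\cP.
\end{equation}
In particular, $\omega_\xi$ extends to a positive linear functional on $\M$.

Let $a\in\A$. By \eqref{Eq:support}, the smooth function
\[
t\mapsto\omega_\xi(e^{ta^*}e^{ta})-\|e^{t\rho(a)}\xi\|^2
\]
is non-negative on the real line and vanishes at the origin. Its derivative must vanish there as well. Using this for both $a$ and $ia$, we get
\[
\omega_\xi(a)=\ip{\rho(a)\xi,\xi},\quad a\in\A.
\]
Lemma \ref{L:GW} then shows that $\omega_\xi$ is normal.

For $\xi,\eta\in\fH$, consider the normal functional $\omega_{\xi,\eta}=\frac14\sum_{k=0}^3i^k\omega_{\xi+i^k\eta}$. It satisfies
\[
\omega_{\xi,\eta}(x+y^*)=\ip{(\rho(x)+\rho(y)^*)\xi,\eta},\quad x,y\in\A.
\]
As $\A+\A^*$ is weak-$*$ dense in $\M$, we see that $\omega_{\xi,\eta}$ is sesquilinear in $(\xi,\eta)$ and that $\omega_{\xi,\xi}=\omega_\xi$. Moreover, $\|\omega_{\xi,\eta}\|\leq\|\xi\|^2+\|\eta\|^2$. Hence, the formula
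\[
\ip{\phi(b)\xi,\eta}=\omega_{\xi,\eta}(b),\quad b\in\M
\]
defines a normal positive extension $\phi$ of $\rho$.

Let $x\in\A$ and $\delta>0$. By Lemma \ref{L:modulus} and \eqref{Eq:support},
\[
\rho(x)^*\rho(x)\leq Q_\rho(x^*x+\delta I)\leq\phi(x^*x)+\delta I,
\]
so that $\rho(x)^*\rho(x)\leq\phi(x^*x)$. The same construction applied to $\rho^\dagger$ produces a normal map agreeing with $\phi$ on $\A+\A^*$, and hence on $\M$. Thus, we also have $\rho(y)\rho(y)^*\leq\phi(yy^*)$ for every $y\in\A$.

Now let $b=x+y^*$ with $x,y\in\A$. Since $\phi(yx)=\rho(y)\rho(x)$, the mixed terms cancel and we obtain
\[
\phi(b^*b)-\phi(b)^*\phi(b)=\big(\phi(x^*x)-\rho(x)^*\rho(x)\big)+\big(\phi(yy^*)-\rho(y)\rho(y)^*\big)\geq0.
\]
Equivalently,
\[
|\omega_{\xi,\eta}(b)|\leq\|\eta\|\,\omega_\xi(b^*b)^{1/2},\quad\xi,\eta\in\fH.
\]
Both sides are $\sigma$-strongly continuous functions of $b$. Being a weak-$*$ dense subspace, $\A+\A^*$ is $\sigma$-strongly dense in $\M$. The inequality therefore holds for every $b\in\M$.
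\end{proof}

\section{Factorization of analytic columns}\label{S:fact}

We finish with an application of Corollary \ref{C:corrected}. It relies on the following result of Blecher and Paulsen.

\begin{theorem}\label{T:BP}
Let $\B$ be a unital operator algebra and let $Y$ be a rectangular matrix with entries in $\B$. Assume that $\sup_\rho\|\rho(Y)\|<1$, where the supremum is taken over all contractive representations of $\B$. Then,
\[
Y=C_0D_1C_1\cdots D_mC_m,
\]
where $C_0,\ldots,C_m$ are rectangular scalar matrices, $D_1,\ldots,D_m$ are diagonal matrices with entries in $\B$, and each factor has norm less than $1$.
\end{theorem}
\begin{proof}
For square matrices, see \cite{BP1991} or \cite[Chapter 18]{paulsen2002}. The rectangular case follows upon adding zero rows or columns.
\end{proof}

\begin{theorem}\label{T:fact}
Let $X$ be a column with entries in $\A$ such that $\|X\|<1$, and let $\eps>0$. Then, there is a contraction $c\in\A$ with $\|I-c\|_2<\eps$ such that
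\[
Xc=C_0D_1C_1\cdots D_mC_m,
\]
where $C_0,\ldots,C_m$ are rectangular scalar matrices, $D_1,\ldots,D_m$ are diagonal matrices with entries in $\A$, and each factor has norm less than $1$.
\end{theorem}
\begin{proof}
Choose $t$ with $\|X\|<t<1$, and let $c$ be obtained by applying Corollary \ref{C:corrected} to the entries of $t^{-1}X$. Then, $\|\rho(Xc)\|\leq t$ for every contractive representation $\rho$ of $\A$. The conclusion follows from Theorem \ref{T:BP}.
\end{proof}

When $\M$ is commutative, one may take $c=I$ in the previous theorem by \cite[Corollary 1.2]{DJM2026}. In general, this is possible for every $X$ precisely when all contractive representations of $\A$ are column contractive, and we do not know whether that is the case. Nor do we know whether the map in Theorem \ref{T:Schwarz} must be $2$-positive. The argument of Proposition \ref{P:key} does not address this, since running it in $\bM_2(\A)$ requires the representation to be contractive on $2\times2$ matrices to begin with.

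\end{document}
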